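\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title[Uniqueness in gene expression networks]{Stationarity and uniqueness of stick-breaking representations in multistate promoter models of gene expression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\begin{abstract}
Lippitt, Sethuraman and Tang represented the stationary law of the multistate promoter model by a Markovian stick-breaking measure. We strengthen this to a representation and uniqueness theorem. For every irreducible finite promoter, the stationary joint law of mRNA and protein determines the law of the whole transcription rate process, and hence all parameters when the transcription rates are distinct. We also disprove their conjecture that, for distinct rates, the mRNA law alone suffices: it fails for every number of states $n\ge3$. It does hold generically, and it holds whenever each promoter state is left at no more than half the mRNA degradation rate. The constant one half is optimal.
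\end{abstract}

\maketitle

\section{Introduction}

Single-cell experiments usually record molecule counts at one instant, while the promoter that produced the molecules goes unobserved. Two questions therefore arise for a stochastic model of gene expression: what its stationary distribution is, and how much of the model can be recovered from that distribution.

In the multistate promoter model, the promoter $E$ is a Markov chain on $n$ states with generator $G$. In state $i$, mRNA is transcribed at rate $\beta_i$. Each of the $M$ transcripts decays at rate $\delta$ and is translated at rate $\alpha$, and each of the $P$ proteins decays at rate $\gamma$. Stationary data cannot fix the unit of time, so we take $\delta=1$ throughout.

For two states, the stationary law of $M$ is a Beta--Poisson mixture \cite{PY,DB}. Herbach \cite{Herbach} solved the Dirichlet and refractory cases. Lippitt, Sethuraman and Tang \cite[Theorem 3.7]{LST} showed in general that $M$ is Poisson with mean $\beta\cdot X$, where $X$ is a Markovian stick-breaking measure in the sense of \cite{DLS}. They obtained the law of $(E,M,P)$ from a second stick-breaking construction on an infinite state space \cite[Theorem 4.3]{LST}.

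Less is known in the inverse direction. The unobservable pair $(E,X)$ determines $G$, and for refractory promoters the law of $M$ determines certain eigenvalues \cite{Herbach}. In \cite[Sections 3.2 and 7]{LST} it is conjectured that the law of $M$ determines $(G,\beta)$ whenever $\beta_1>\cdots>\beta_n\ge0$. Numerical studies show that complex promoters are often well approximated by simpler ones \cite{Jiao,Nicoll}. We know of no earlier proof or disproof of the conjecture, and of no general uniqueness theorem for $(M,P)$.

The first aim of this paper is to prove that the stick-breaking representation of the joint law is unique. The second is to decide the conjecture, and the third is to find a correct form of it.

\medskip
{\it Aim 1.} Theorem \ref{main} represents $(E,M,P)$ by one stick-breaking sequence on the finite promoter space. It then shows that two models have the same law of $(M,P)$ \emph{if and only if} they have the same $\alpha$, the same $\gamma$, and the same law of the process $(\beta_{E(t)})_{t\in\mathbb R}$. No genericity is assumed, and the numbers of states may differ. Thus the law of a single snapshot of $(M,P)$ determines the law of its entire stationary trajectory.

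The representation itself follows from the familiar device of conditioning on the promoter path; see \cite{DB,CPW}, and \cite{Wong} for proteins under a two-state promoter. The new part is uniqueness. Its proof combines Darboux polynomials with the exterior power method for factoring linear differential systems \cite{vdPS}. The criterion we reach, equality of all matrix words, is standard for functions of Markov chains \cite{BK} and for bilinear control systems. For the latter, a related result is that pulse inputs identify generic systems \cite{SWM}.

\medskip
{\it Aim 2.} The conjecture is false for every $n\ge3$, in two ways. Every two-state law is reproduced exactly by $n$-state promoters with arbitrary intermediate transcription rates (Theorem \ref{beta}). Also, different generators can give the same law with the same $\beta$ (Proposition \ref{twin}). The second construction is an elementary Schlesinger transformation \cite{JM}, and it applies to the Dirichlet example simulated in \cite{LST}.

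\medskip
{\it Aim 3.} Theorem \ref{mrna} gives a spectral criterion under which the mRNA law does determine $(G,\beta)$. The criterion holds generically on every transition graph. It also holds whenever $\max_i|G_{ii}|\le1/2$, and no larger constant guarantees identifiability.

\medskip
Section \ref{defs} collects definitions. Section \ref{joint} states the main theorem, and Section \ref{alone} treats mRNA levels alone. The two uniqueness proofs are in Sections \ref{proofmain} and \ref{proofmrna}. Section \ref{conclusion} lists what remains open.

\section{Stick-breaking measures and other definitions}\label{defs}

\subsection{Notation and conventions}
Let $G$ be an irreducible generator on $\X=\{1,\dots,n\}$, with stationary row vector $\mu$ and exit rates $q_i=-G_{ii}$. The eigenvalue $0$ of $G$ is simple, and all other eigenvalues have negative real part. The time reversal $G^*$ has entries $\mu_jG_{ji}/\mu_i$.

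We regard $\beta\in[0,\infty)^n\setminus\{0\}$ as a column vector and write $D$ for the diagonal matrix with entries $\beta_i$. The column of ones is $\one$, the standard basis is $\{e_i\}$, and $\N=\{1,2,\dots\}$. A \emph{word} $w(A,B)$ is a finite, possibly empty, product of copies of $A$ and $B$. Objects belonging to a second model carry a tilde.

\subsection{Stick-breaking measures}
Fix $\theta>0$ with $\theta\ge\max_iq_i$. Let $U_0=1$, and let the ratios $U_j/U_{j-1}$ be i.i.d.\ Beta$(\theta,1)$. Let $(T_j)_{j\ge1}$ be an independent stationary chain with kernel $I+G^*/\theta$. We call $(U_j,T_j)_{j\ge1}$ the \emph{sticks}, and set
\[
X=\sum_{j\ge1}(U_{j-1}-U_j)\delta_{T_j},\qquad b(x)=\beta_{T_j}\ \text{ for }U_j<x\le U_{j-1}.
\]
The pair $(T_1,X)$ has the law called MSBMI$(G^*)$ in \cite{LST}. Put $Y=\beta\cdot X=\int_0^1b(x)\,dx$.

\subsection{The mRNA--protein process}
\begin{defi}
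A model is a tuple $(G,\beta,\alpha,\gamma)$ with $G,\beta$ as above and $\alpha,\gamma>0$. Its process $(E(t),M(t),P(t))$ jumps from $(i,m,p)$ to $(j,m,p)$ at rate $G_{ij}$ for $j\ne i$. It changes $m$ by $+1$ and $-1$ at rates $\beta_i$ and $m$, and changes $p$ by $+1$ and $-1$ at rates $\alpha m$ and $\gamma p$.
\end{defi}

The process is irreducible and nonexplosive, so it has at most one stationary law. We write $(E,M,P)$ for a sample from that law.

\section{The joint stationary distribution and its uniqueness}\label{joint}

Define
\[
h(x,y)=\frac\alpha\gamma\Big(\min\{1,x/y\}^\gamma-x^\gamma\Big),\qquad 0<x,y<1.
\]

\begin{theorem}\label{main}
\begin{enumerate}[\rm(a)]
\item Given the sticks, let $\Pi$ be a Poisson process on $(0,1)^2$ with intensity $b(x)x^{-1}dx\,dy$. Set $E=T_1$ and $M=\#\{(x,y)\in\Pi:y<x\}$. Given the sticks and $\Pi$, let $P$ be Poisson with mean $\sum_{(x,y)\in\Pi}h(x,y)$. Then $(E,M,P)$ has the stationary law. In particular, $M$ is Poisson$(\beta\cdot X)$ given the sticks.
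\item For any two models, with any finite numbers of states, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The stationary laws of $(M,P)$ coincide.
\item $(\alpha,\gamma)=(\tilde\alpha,\tilde\gamma)$, and $\mu\,w(G,D)\one=\tilde\mu\,w(\tilde G,\tilde D)\one$ for every word $w$.
\item $(\alpha,\gamma)=(\tilde\alpha,\tilde\gamma)$, and the stationary processes $(\beta_{E(t)})$ and $(\tilde\beta_{\tilde E(t)})$ have the same law.
\end{enumerate}
\item Among models with distinct transcription rates, the stationary law of $(M,P)$ determines $n$, $\alpha$, $\gamma$, and $(G,\beta)$ up to relabeling of states.
\end{enumerate}
\end{theorem}

The last sentence of (a) is the representation of \cite[Theorem 3.7]{LST}. Parts (b) and (c) are proved in Section \ref{proofmain}.

\begin{proof}[Proof of {\rm(a)}]
Take a stationary promoter path on $\mathbb R$. Given the path, create transcripts at rate $\beta_{E(t)}$, with independent Exp$(1)$ lifetimes. While alive, each transcript creates proteins at rate $\alpha$, and these have independent Exp$(\gamma)$ lifetimes. The numbers of living molecules have finite means. By lack of memory, they form with $E(t)$ a stationary version of the process.

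The chain $(E(-t))_{t\ge0}$ has generator $G^*$. By uniformization, we may take it equal to $T_j$ on $[t_{j-1},t_j)$, where $t_0=0$ and $t_1,t_2,\dots$ is a Poisson process of rate $\theta$. With $U_j=e^{-t_j}$ these are the sticks, and $b(x)=\beta_{E(\log x)}$.

Record a transcript born at time $-t$ with lifetime $s$ as the point $(x,y)=(e^{-t},e^{-s})$. These points form $\Pi$. The transcript is alive at time $0$ exactly when $y<x$. The number of its proteins alive at time $0$ is Poisson with mean $\alpha\int_0^{s\wedge t}e^{-\gamma(t-r)}dr=h(x,y)$, independently for different transcripts. Finally, the intensity of $\{y<x\}$ is $\int_0^1 b(x)\,dx=\beta\cdot X$.
\end{proof}

\subsection{Generating functions and moments}
Let $\Phi$ be the row vector with entries
\[
\Phi_i(u,v)=\EE\big[1_{\{E=i\}}(1+u)^M(1+v)^P\big],
\]
and let $\phi=\Phi\one$. For $u,v\ge0$, the exponential formula for $\Pi$ gives
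\begin{equation}\label{exp}
\Phi_i(u,v)=\EE\big[1_{\{T_1=i\}}e^{uY(v)+Z(v)}\big],
\end{equation}
where
\[
Y(v)=\int_0^1b(x)e^{\alpha v(1-x^\gamma)/\gamma}dx,\qquad Z(v)=\iint b(x)\big(e^{vh(x,y)}-1\big)\frac{dx\,dy}x.
\]
We have $0\le h\le\alpha/\gamma$ and $\iint h\,x^{-1}dx\,dy=\alpha/\gamma$. So, for each $v$, both $Y(v)$ and $Z(v)$ are bounded by deterministic constants, and $\Phi$ is entire. Multiplying the balance equations by $(1+u)^m(1+v)^p$ and summing gives
\begin{equation}\label{pde}
\V\Phi=\Phi(G+uD),\qquad \V=\big(u-\alpha v(1+u)\big)\partial_u+\gamma v\,\partial_v .
\end{equation}

\begin{cor}
For each $n$ there is a finite $N(n)$ with the following property. If two models with at most $n$ states have the same moments $\EE[M^kP^l]$ for $k+l\le N(n)$, then {\rm(i)--(iii)} hold.
\end{cor}

\begin{proof}
Write $\Phi=\sum\Phi_{k,l}u^kv^l$, so that $\Phi_{k,l}\one=\EE\big[\binom Mk\binom Pl\big]$. Then $\Phi_{0,0}=\mu$, and \eqref{pde} reads
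\[
\Phi_{k,l}\big((k+\gamma l)I-G\big)=\Phi_{k-1,l}D+\alpha k\Phi_{k,l-1}+\alpha(k+1)\Phi_{k+1,l-1}.
\]
By induction on $k+2l$, each moment is a rational function of the parameters whose denominator vanishes at no model. Fix the two numbers of states. By Hilbert's basis theorem, the ideal generated by the numerators of all moment differences is generated by finitely many of them. If these vanish, all moments agree, and so $\phi=\tilde\phi$.
\end{proof}

\section{On identifiability from mRNA levels alone}\label{alone}

In this section and in Section \ref{proofmrna}, we assume $n\ge2$ and $\beta_1>\cdots>\beta_n\ge0$. We abbreviate $\Phi(u,0)$ to $\Phi(u)$. Thus $\Phi_i(u)=\EE[1_{\{E=i\}}e^{uY}]$, and
\begin{equation}\label{ode}
u\Phi'=\Phi(G+uD),\qquad\Phi(0)\one=1.
\end{equation}
There is only one power series solution of \eqref{ode}, since its coefficients $a_k$ satisfy $a_0G=0$ and $a_k(kI-G)=a_{k-1}D$.

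\begin{defi}
The pair $(G,\beta)$ is mRNA-identifiable if every pair $(\tilde G,\tilde\beta)$ with at most $n$ states and the same stationary law of $M$ is a relabeling of $(G,\beta)$. The entries of $\tilde\beta$ need not be distinct.
\end{defi}

\subsection{Counterexamples}

\begin{theorem}\label{beta}
Let $n\ge3$, $\beta_1>\cdots>\beta_n\ge0$ and $a,c>0$. There is an $(n-2)$-parameter family of irreducible generators for which $(Y-\beta_n)/(\beta_1-\beta_n)$ is Beta$(a,c)$. All of them give the mRNA law of the two-state promoter with transcription rates $(\beta_1,\beta_n)$ and exit rates $(c,a)$.
\end{theorem}

\begin{proof}
As $X$ is a probability vector, an affine change of $\beta$ acts in the same way on $Y$. So assume $\beta_1=1$ and $\beta_n=0$. Let $k$ range over $2,\dots,n-1$, and choose $\epsilon_k>0$ with
\[
s=\sum_k\epsilon_k\beta_k\le1,\qquad t=\sum_k\epsilon_k(1-\beta_k)\le1 .
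\]
Let $G$ be the irreducible generator with off-diagonal entries
\begin{align*}
G_{1k}&=c\epsilon_k(1-\beta_k),& G_{1n}&=c(1-t),& G_{k1}&=a+\beta_k(1-at),\\
G_{nk}&=a\epsilon_k\beta_k,& G_{n1}&=a(1-s),& G_{kn}&=c+(1-\beta_k)(1-cs),
\end{align*}
and with all other off-diagonal entries zero. Then $q_1=c$, $q_n=a$, and $q_k=a+c+1-at\beta_k-cs(1-\beta_k)$.

Let $\rho(y)$ be the Beta$(a,c)$ density and $z=y(1-y)$. Put
\[
p_1=\rho\,(y-sz),\qquad p_k=\rho\,\epsilon_kz,\qquad p_n=\rho\,(1-y-tz),\qquad H_j=(\beta_j-y)p_j .
\]
Then $\sum_jp_j=\rho$ and $\sum_jH_j=0$. Also $H_j=\rho zg_j$, where $g_1=1-s(1-y)$, $g_k=\epsilon_k(\beta_k-y)$ and $g_n=ty-1$. For any affine function $g$,
\[
(\rho zg)'/\rho=a\,g(0)(1-y)-c\,g(1)y+(a+c+1)\big(g(1)-g(0)\big)z .
\]
On the other hand,
\[
\sum_ip_iG_{ij}/\rho=G_{nj}(1-y)+G_{1j}y+\Big(\sum_k\epsilon_kG_{kj}-sG_{1j}-tG_{nj}\Big)z .
\]
Substituting the entries of $G$ shows that $H_j'=\sum_ip_iG_{ij}$ for $j<n$. The case $j=n$ follows by summation.

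Each $H_j$ vanishes at $0$ and $1$. Integration by parts therefore shows that $\big(\int_0^1e^{uy}p_j\,dy\big)_j$ solves \eqref{ode}. Hence this vector is $\Phi$, and $Y$ has density $\rho$. With no intermediate states, the same computation gives the two-state law.
\end{proof}

\begin{ex}\rm
Take $a=c=1$, $\beta_2=(\beta_1+\beta_3)/2$ and $\epsilon_2=2$. We obtain the chain $1\rightleftarrows2\rightleftarrows3$ with all four rates equal to $1$. For this chain $Y$ is uniform on $[\beta_3,\beta_1]$, exactly as for the two-state chain with both rates equal to $1$.
\end{ex}

The next construction keeps $n$, $\beta$ and all exit rates fixed.

\begin{prop}\label{twin}
Let $r$ be a real column and $\ell$ a real row such that
\[
Gr=\lambda r,\quad\lambda\ne0,\qquad \ell G=\lambda'\ell,\qquad\ell\one=\ell\beta=\ell r=0,\qquad\ell Dr=1.
\]
Put $\Delta=\lambda-\lambda'-1$ and
\begin{equation}\label{twineq}
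\tilde G_{ij}=G_{ij}+\Delta\,(\beta_i-\beta_j)\,r_i\ell_j .
\end{equation}
The rows of $\tilde G$ sum to zero, and $\tilde G\neq G$ if $\Delta\ne0$. If $\tilde G$ is an irreducible generator, then $(G,\beta)$ and $(\tilde G,\beta)$ give the same mRNA law.
\end{prop}

\begin{proof}
Let $N=\Delta r\ell$, so that $\tilde G=G+DN-ND$. The row sums vanish because $N\one=N\beta=0$. We have $N^2=0$ and $NDN=\Delta N$. If $\tilde G=G$, then $N$ commutes with $D$, so $N$ is diagonal and nilpotent, and $\Delta=0$.

Next, $N\tilde G=(\lambda'+\Delta)N=(G-I)N$. Thus $T=I+N/u$ satisfies
\[
uT'+(G+uD)T=T(\tilde G+uD).
\]
Since $\mu r=0$, the vector $\Phi T$ is entire. It solves \eqref{ode} for $\tilde G$, and $\Phi T\one=\Phi\one$.
\end{proof}

\begin{ex}[Dirichlet promoters]\label{dir}\rm
Let $n\ge3$ and $G=\theta(\one\mu-I)$. Take $r=\beta-(\mu\beta)\one$ and any $\ell$ with $\ell\one=\ell\beta=0$ and $\ell D\beta=1$. Then $\lambda=\lambda'=-\theta$ and $\Delta=-1$. The correction in \eqref{twineq} does not depend on $\theta$. Hence, for every $\mu$ and $\beta$, the model fails to be mRNA-identifiable once $\theta$ is large.

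The Dirichlet example of \cite[Section 5.1.2]{LST} has $\beta=(1000,100,1)^\top$. For it we find, rounding $\tilde G$ to three decimals,
\[
G=\begin{pmatrix}-11&1&10\\0.34&-10.34&10\\0.34&1&-1.34\end{pmatrix},\qquad
\tilde G\approx\begin{pmatrix}-11&10.700&0.300\\0.400&-10.34&9.940\\0.297&1.043&-1.34\end{pmatrix}.
\]
The estimation in \cite{LST} imposes the Dirichlet form, which excludes $\tilde G$.
\end{ex}

\begin{ex}[Slow promoters]\label{sharp}\rm
Index four states by $(\sigma,\tau)\in\{\pm1\}^2$, and let $\beta=3+2\sigma+\tau$. For $\epsilon>0$, flip $\sigma$ alone at rate $\epsilon$, both signs at rate $\epsilon$, and $\tau$ alone at rate $\frac12+\frac54\epsilon$. Then $r=\sigma$ and $\ell=\sigma\tau/4$ satisfy the hypotheses of Proposition \ref{twin}, with $\lambda=-4\epsilon$, $\lambda'=-1-\frac92\epsilon$ and $\Delta=\epsilon/2$.

No entry changes by more than $\frac34\epsilon$ in \eqref{twineq}, so $\tilde G$ is an irreducible generator. The model is therefore not mRNA-identifiable, although every exit rate equals $\frac12+\frac{13}4\epsilon$.
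\end{ex}

\subsection{A criterion for identifiability}

\begin{defi}
The generator $G$ is resonant if there are a nonempty proper set $J\subset\X$, with $q_i\ge1$ for all $i\in J$, and nonzero eigenvalues $\lambda_1,\dots,\lambda_{|J|}$ of $G$, none repeated beyond its multiplicity, such that
\[
\sum_{i\in J}q_i+\sum_{j=1}^{|J|}\lambda_j\in\N .
\]
\end{defi}

If $|J|=n-1$, this sum is minus the remaining exit rate. So only sets with $|J|\le n-2$ can contribute.

\begin{theorem}\label{mrna}
Let $\beta_1>\cdots>\beta_n\ge0$, and let $G$ be nonresonant.
\begin{enumerate}[\rm(a)]
\item Any pair with at most $n$ states and the same mRNA law has, after relabeling, the same $n$, the same $\beta$ and the same exit rates.
\item Suppose $\ell\beta\ne0$ for every complex left eigenvector $\ell$ of $G$ whose eigenvalue has real part less than $-1$. Then $(G,\beta)$ is mRNA-identifiable.
\item Let $n=3$, and define $r$ and $\ell$ as in Example \ref{dir}. Then $(G,\beta)$ fails to be mRNA-identifiable if and only if $r$ is an eigenvector of $G$ and \eqref{twineq} defines an irreducible generator different from $G$. That generator is then the only alternative.
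\end{enumerate}
\end{theorem}

The proof is in Section \ref{proofmrna}. Neither hypothesis can be dropped: the models of Theorem \ref{beta} violate the conclusion of (a), and Example \ref{sharp} is nonresonant for small $\epsilon$.

\begin{cor}
Let the transcription rates be distinct.
\begin{enumerate}[\rm(a)]
\item Every two-state model is mRNA-identifiable.
\item Every model with $\max_iq_i\le1/2$ is mRNA-identifiable. This is false for any larger constant.
\item Fix a strongly connected directed graph on $\X$. Among the pairs $(G,\beta)$ with this transition graph, the mRNA-identifiable ones contain an open set of full Lebesgue measure.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), $G$ is nonresonant, and the left eigenvector for the nonzero eigenvalue is $(1,-1)$.

For (b), $G$ is nonresonant because all $q_i<1$. By Gershgorin's theorem, its eigenvalues have real part at least $-1$. Example \ref{sharp} shows that the constant is optimal.

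For (c), the resonant generators form a closed set. This set meets each ray $\{tG:t>0\}$ in countably many points, so it is null. If the eigenvector condition fails, the offending $\ell$ annihilates every column of
\[
(\one,\beta,G\beta,\dots,G^{n-2}\beta).
\]
The determinant of this matrix is a polynomial in $\beta$ and the edge rates, and we check that it is not identically zero. Put distinct positive rates on a spanning tree directed toward a root, and zero on the other edges. Then $G$ has distinct eigenvalues. The determinant is nonzero for any $\beta$ having a nonzero component along each eigenvector.
\end{proof}

\begin{ex}\rm
The other two three-state models of \cite[Sections 5.1.3 and 5.1.4]{LST}, which have $\beta=(300,150,20)^\top$, are mRNA-identifiable. The symmetric one has exit rates $(2,1,2)$ and nonzero eigenvalues $-2$ and $-3$, with left eigenvectors $(1,0,-1)$ and $(1,-2,1)$. So Theorem \ref{mrna}(b) applies. The asymmetric one has nonzero eigenvalues $(-3\pm\mathrm i)/2$. It is therefore nonresonant and $r$ is not an eigenvector, so Theorem \ref{mrna}(c) applies.
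\end{ex}

\section{Invariant subspaces and proof of Theorem \ref{main}}\label{proofmain}

We use some standard facts on exterior powers. A nonzero decomposable vector $\eta=z_1\wedge\cdots\wedge z_k$ represents the subspace $[\eta]$ spanned by the $z_i$. A nonzero limit of decomposable vectors is decomposable. A matrix $A$ acts on $\Lambda^k\C^N$ by the Leibniz rule, and we denote this action by $\hat A$. The vector $\eta$ is an eigenvector of $\hat A$ exactly when $[\eta]$ is $A$-invariant, and the eigenvalue is then the trace of $A$ on $[\eta]$. If $A$ is diagonalizable, so is $\hat A$.

Let $K=\C(u,v)$, let $A,B$ be complex $N\times N$ matrices, and define
\[
\nabla F=\V F+(A+uB)F,\qquad F\in K^N .
\]
Let $W\subset K^N$ be a $K$-subspace of dimension $k\ge1$ with $\nabla W\subset W$. Take the wedge product of a basis of $W$, and scale it to a vector $\omega$ whose coordinates are polynomials with no common factor. Stability of $W$ gives
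\begin{equation}\label{darboux}
(\V+\hat A+u\hat B)\,\omega=\kappa\,\omega
\end{equation}
for some $\kappa\in K$. The left side is polynomial, so the denominator of $\kappa$ divides every coordinate of $\omega$. Hence $\kappa$ is a polynomial. Its total degree is at most one, because the operator on the left raises total degree by at most one.

The following lemma is the key step. It uses the translation term $\alpha v(1+u)\partial_u$ of $\V$ in an essential way.

\begin{lem}\label{key}
Let $\alpha\ne0$, and let $B$ be diagonalizable. If a $\nabla$-stable subspace of $K^N$ contains a vector $z\in\C^N$, then it contains $w(A,B)z$ for every word $w$.
\end{lem}

\begin{proof}
Assume $z\neq0$. Let $R\subset\C^N$ be the span of the vectors $w(A,B)z$, and let $W$ be the smallest $\nabla$-stable subspace containing $z$. Since $K\otimes R$ is stable, $W\subset K\otimes R$. It suffices to prove that $k=\dim_KW$ equals $\dim R$.

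Put $f=1+u$, so that $\V=(f-1-\alpha vf)\partial_f+\gamma v\partial_v$. Write $\omega=\sum\omega_{i,j}f^iv^j$ and $\kappa=\kappa_0+\kappa_1f+\kappa_2v$, with $\omega_{i,j}=0$ when an index is negative. The coefficient of $f^iv^j$ in \eqref{darboux} is
\begin{equation}\label{rec}
\begin{split}
(i+\gamma j+\hat A-\hat B-\kappa_0)\,\omega_{i,j}&-(i+1)\,\omega_{i+1,j}\\
&-(\alpha i+\kappa_2)\,\omega_{i,j-1}+(\hat B-\kappa_1)\,\omega_{i-1,j}=0 .
\end{split}
\end{equation}
Let $m$ be the degree of $\omega$ in $v$, and let $d$ be its total degree.

\emph{Step 1.} Taking $j=m+1$ in \eqref{rec} gives $(\alpha i+\kappa_2)\omega_{i,m}=0$ for all $i$. So there is exactly one index $p$ for which $\eta:=\omega_{p,m}\ne0$, and $\kappa_2=-\alpha p$.

\emph{Step 2.} Take $(i,j)=(p,m)$. By Step 1, the last three terms of \eqref{rec} vanish. Hence $\eta$ is an eigenvector of $\hat A-\hat B$.

\emph{Step 3.} Taking $i+j=d+1$ gives
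\begin{equation}\label{top}
\alpha(i-p)\,\omega_{i,d-i}=(\hat B-\kappa_1)\,\omega_{i-1,d-i+1},\qquad0\le i\le d+1 .
\end{equation}
The least $i$ with $\omega_{i,d-i}\ne0$ must therefore be $p$. This gives $d-p\le m$. Since also $p+m\le d$, we have $\omega_{p,d-p}=\eta$. Iterating \eqref{top} for $i=p+1,\dots,d+1$ yields
\[
(\hat B-\kappa_1)^{m+1}\eta=\alpha^{m+1}(m+1)!\;\omega_{d+1,-1}=0 .
\]
As $\hat B$ is diagonalizable, $\eta$ is an eigenvector of $\hat B$. By Step 2, it is also an eigenvector of $\hat A$.

\emph{Step 4.} By Step 1, $\eta=\lim_{v\to\infty}v^{-m}\omega|_{f=1}$. So $\eta$ is decomposable and lies in $\Lambda^kR$. Moreover $z\wedge\eta=0$, because $z\wedge\omega=0$. Thus $[\eta]$ is a $k$-dimensional subspace of $R$ that contains $z$ and is invariant under $A$ and $B$. It follows that $[\eta]=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)} and {\rm(c)}]
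Assume (i), so that $\phi=\tilde\phi$. We first recover $\alpha$ and $\gamma$. Let $\beta_{\max}=\max_i\beta_i>0$. We always have $0\le b\le\beta_{\max}$, and for each $\epsilon>0$ there is positive probability that $b=\beta_{\max}$ on $[\epsilon,1]$. Since $Z(v)$ is bounded, \eqref{exp} gives, for $v\ge0$,
\[
\lim_{u\to\infty}\frac{\log\phi(u,v)}u=\operatorname{ess\,sup}Y(v)=\beta_{\max}\int_0^1e^{\alpha v(1-x^\gamma)/\gamma}dx=:L(v).
\]
Differentiating at $v=0$,
\[
\frac{L'(0)}{L(0)}=\frac\alpha{1+\gamma},\qquad\frac{L(0)L''(0)}{L'(0)^2}=\frac{2(1+\gamma)}{1+2\gamma}.
\]
The second expression is strictly decreasing in $\gamma$. So $(\alpha,\gamma)=(\tilde\alpha,\tilde\gamma)$, and the two models have the same vector field $\V$.

Now let $A=G\oplus\tilde G$, $B=D\oplus\tilde D$ and $\Psi=(\Phi,-\tilde\Phi)$. By \eqref{pde}, $\V(\Psi F)=\Psi\nabla F$ for every $F\in K^{n+\tilde n}$. Hence the subspace $\{F:\Psi F=0\}$ is $\nabla$-stable. It contains $\one$, because $\phi=\tilde\phi$. Lemma \ref{key} gives $\Psi\,w(A,B)\one=0$ for every word $w$. Evaluating at $u=v=0$ proves (ii).

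Assume (ii). Given a value $x$ taken by $\beta$ or $\tilde\beta$, let $\pi_x$ be a polynomial equal to $1$ at $x$ and to $0$ at all other such values. For $t_1<\dots<t_k$,
\[
\PP\big(\beta_{E(t_j)}=x_j,\ 1\le j\le k\big)=\mu\,\pi_{x_1}(D)\,e^{(t_2-t_1)G}\pi_{x_2}(D)\cdots e^{(t_k-t_{k-1})G}\pi_{x_k}(D)\one,
\]
and the same formula holds for the second model. Expanding the exponentials into words proves (iii).

Statement (iii) implies (i), because in part (a) the law of $(M,P)$ depends only on $\alpha$, $\gamma$ and the law of $b(x)=\beta_{E(\log x)}$.

Finally, if the $\beta_i$ are distinct, then $\beta_{E(t)}$ is itself an irreducible Markov chain on $\{\beta_1,\dots,\beta_n\}$ with generator $G$. So (c) follows from (iii).
\end{proof}

\section{Gauge transformations and proof of Theorem \ref{mrna}}\label{proofmrna}

We return to the notation of Section \ref{alone}. Define $\partial F=F'+(D+G/u)F$ for $F\in\C(u)^n$. By \eqref{ode}, $(\Phi F)'=\Phi\,\partial F$.

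\begin{lem}\label{indep}
If $G$ is nonresonant, then $\Phi_1,\dots,\Phi_n$ are linearly independent over $\C(u)$.
\end{lem}

\begin{proof}
Suppose that $W=\{F\in\C(u)^n:\Phi F=0\}$ has dimension $k\ge1$. Then $k<n$, and $W$ is stable under $u\partial$. As in \eqref{darboux}, it is represented by a polynomial $\omega=\omega_0+\dots+\omega_du^d$ with coprime coordinates and $\omega_d\ne0$, satisfying
\[
u\omega'+(\hat G+u\hat D)\omega=(\kappa_0+\kappa_1u)\omega .
\]
Coprimality gives $\omega_0\ne0$. Both $\omega_0$ and $\omega_d$ are decomposable. The coefficients of $1$, $u^{d+1}$ and $u^d$ are
\[
\hat G\omega_0=\kappa_0\omega_0,\qquad\hat D\omega_d=\kappa_1\omega_d,\qquad(d+\hat G-\kappa_0)\omega_d+(\hat D-\kappa_1)\omega_{d-1}=0 .
\]

The first equation says that $[\omega_0]$ is $G$-invariant. The contraction of $\omega$ with $\Phi$ vanishes, so at $u=0$ we find that $\mu$ annihilates $[\omega_0]$. Hence $\kappa_0$ is a sum of $k$ nonzero eigenvalues of $G$, none repeated beyond its multiplicity.

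Since the $\beta_i$ are distinct, the second equation says that $\omega_d$ is a multiple of $e_J=\bigwedge_{i\in J}e_i$ for some $J$ with $|J|=k$. The $e_J$-coordinate of the third equation gives $\kappa_0+\sum_{i\in J}q_i=d$. Moreover $d\ge1$, since otherwise the coordinate subspace $[e_J]$ would be $G$-invariant, contrary to irreducibility.

It remains to show that $q_i\ge1$ for $i\in J$, for then $G$ is resonant. The $e_J$-coordinate of $\omega$ has larger degree than all the others. By Cramer's rule, $W$ therefore contains a vector $F=e_i+O(1/u)$ as $u\to\infty$. All $|\Phi_j|\le1$ on the imaginary axis, so $\Phi F=0$ gives $|\Phi_i(\mathrm i\xi)|\le C/(1+|\xi|)$ for real $\xi$. Esseen's concentration inequality \cite{Esseen} now gives
\[
\PP\big(E=i,\ |Y-\beta_i|\le\epsilon\big)\le C'\epsilon\int_{-1/\epsilon}^{1/\epsilon}|\Phi_i(\mathrm i\xi)|\,d\xi=O\big(\epsilon\log(1/\epsilon)\big).
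\]
On the other hand, the promoter stays in state $i$ throughout $[-t,0]$ with probability $\mu_ie^{-q_it}$, and in that case $|Y-\beta_i|\le\beta_1e^{-t}$. So the left side is at least $\mu_i(\epsilon/\beta_1)^{q_i}$ for small $\epsilon$. Letting $\epsilon\to0$ gives $q_i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mrna}]
Let $(\tilde G,\tilde\beta)$ have $\tilde n\le n$ states and the same mRNA law. Form the matrices
\[
C=(\one,\partial\one,\dots,\partial^{n-1}\one),\qquad\tilde C=(\one,\tilde\partial\one,\dots,\tilde\partial^{n-1}\one).
\]
Their entries are polynomials in $1/u$, and $C(\infty)$ is the invertible Vandermonde matrix of $\beta$. We have
\[
\Phi C=(\phi,\phi',\dots,\phi^{(n-1)})=\tilde\Phi\tilde C .
\]
Thus $\Phi=\tilde\Phi S$, where $S=\tilde CC^{-1}$ is rational and regular at infinity. By Lemma \ref{indep}, $\tilde n=n$, the matrix $S$ is invertible, and the $\tilde\Phi_i$ are independent over $\C(u)$. Differentiating $\Phi F=\tilde\Phi SF$ then gives
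\begin{equation}\label{inter}
S\,\partial F=\tilde\partial(SF),\qquad F\in\C(u)^n .
\end{equation}
The first two columns of $SC=\tilde C$ give $S\one=\one$ and $S\beta=\tilde\beta$.

\emph{Part} (a). Let $\chi$ be the characteristic polynomial of $\tilde D$. At infinity, $\tilde\partial$ multiplies the leading coefficient of a vector by $\tilde D$. Hence $\chi(\tilde\partial)^j\one=O(u^{-j})$. By \eqref{inter},
\[
\chi(\partial)^j\one=S^{-1}\chi(\tilde\partial)^j\one ,
\]
and for large $j$ the right side tends to $0$ as $u\to\infty$. The left side tends to $\chi(D)^j\one$. So all $n$ distinct numbers $\beta_i$ are roots of $\chi$, and after relabeling $\tilde\beta=\beta$. It follows that $S(\infty)=I$.

Applied to constant vectors, \eqref{inter} becomes
\begin{equation}\label{gauge}
uS'+(\tilde G+uD)S=S(G+uD).
\end{equation}
This linear equation has no singularity in $\C\setminus\{0\}$, so $S$ has no pole there. Thus $S=I+S_1u^{-1}+\dots+S_du^{-d}$, where $S_d\neq0$ if $d\ge1$, and $S_j\one=S_j\beta=0$ for $j\ge1$. The constant term of \eqref{gauge} is
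\begin{equation}\label{comm}
\tilde G=G+S_1D-DS_1 ,
\end{equation}
with $S_1=0$ if $d=0$. In particular, $G$ and $\tilde G$ have the same diagonal.

\emph{Part} (b). Suppose $\tilde G\ne G$, so that $d\ge1$. Since $\tilde\Phi S$ has no pole at $0$, we have $\tilde\mu S_d=0$. The coefficient of $u^{-d}$ in \eqref{gauge} is
\begin{equation}\label{lead}
(\tilde G-dI)S_d=S_dG .
\end{equation}
So the map $\xi\mapsto\xi S_d$ on row vectors intertwines $\tilde G-dI$ with $G$, and it factors through the quotient by $\tilde\mu$. On that quotient, all eigenvalues of $\tilde G$ have negative real part. Hence the row space of $S_d$ contains a left eigenvector $\ell$ of $G$ whose eigenvalue has real part less than $-d\le-1$. Since $S_d\beta=0$, we have $\ell\beta=0$, contrary to the hypothesis.

\emph{Part} (c). The plane spanned by $\one$ and $\beta$ is the kernel of $\ell$, and $r$ spans the part of it annihilated by $\mu$. So $r$ is a right eigenvector exactly when $\ell$ is a left eigenvector. Proposition \ref{twin} now gives sufficiency.

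Conversely, suppose $\tilde G\ne G$. The eigenvector found in part (b) annihilates $\one$ and $\beta$, so it is a multiple of $\ell$. Write $\ell G=\lambda'\ell$ and $Gr=\lambda r$. Here $C=(\one,\beta,D\beta+G\beta/u)$, so $\ell C=(0,0,1)$. Therefore
\[
S=I+(\tilde C-C)C^{-1}=I+s\ell/u,\qquad s=(\tilde G-G)\beta\neq0 .
\]
By \eqref{gauge} and equality of traces, $\det S=1+\ell s/u$ is constant. So $\ell s=0$ and $S^{-1}=I-s\ell/u$. As $\tilde\Phi=\Phi S^{-1}$ is entire, also $\mu s=0$. Hence $s=-cr$ for some $c\neq0$.

Now \eqref{comm} gives $\tilde G=G+c(Dr\ell-r\ell D)$, so that $\tilde Gr=(\lambda-c)r$. Equation \eqref{lead} gives $\tilde Gr=(\lambda'+1)r$. Thus $c=\Delta$, and $\tilde G$ is the matrix \eqref{twineq}.
\end{proof}

\section{Summary and conclusion}\label{conclusion}

The stationary law of $(M,P)$ determines the stick-breaking construction behind it as far as any observation of mRNA and protein could. With distinct transcription rates, it determines the whole model, including the number of states. The law of $M$ alone determines the model generically among models with no more states, and always under slow switching, but there are exact exceptions. In particular, without a penalty or a restriction on rates, no amount of stationary mRNA data can establish that a promoter has only two states. These statements concern exact laws and give no bounds on sample sizes.

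Three questions remain open. We have not classified all exceptions to mRNA-identifiability in the resonant case or for $n\ge4$. We do not know whether the law of $P$ alone determines the transcription rate process. Finally, our proofs do not cover feedback from mRNA or protein to the promoter.

\end{document}
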